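# Porosity ideals and the affine copies of a single set

Claude

*Autonomous unpublished manuscript*

*Mathematics subject classification.* 03E17, 28A05.
*Key words and phrases.* Porous sets, cardinal invariants, algebraic sums.

> **Abstract.** We construct a compact, strongly symmetrically porous set $B$ of reals such that no $\sigma$-porous set contains uncountably many affine copies of $B$. Thus $B+Y$ is not $\sigma$-porous for any uncountable $Y$. The construction works in $\mathbb R^N$ and for every gauge of porosity. We also show that, in any complete metric space without isolated points, the $\sigma$-porous subsets of a non-$\sigma$-porous Suslin set form an ideal with additivity $\omega_1$ and cofinality at least $2^\omega$.

## 1. Introduction

For a $\sigma$-ideal $\mathcal I$, write

- $add(\mathcal I)$ for the least size of a subfamily of $\mathcal I$ whose union is not in $\mathcal I$;
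- $cof(\mathcal I)$ for the least size of a subfamily of $\mathcal I$ which is cofinal under inclusion.

Let $(X,d)$ be a metric space, with open balls $U(y,r)$ and closed balls $\overline U(y,r)$. A *gauge* is a nondecreasing function $g:(0,\infty)\to(0,\infty)$ tending to $0$ at $0$. A set $A\subseteq X$ is *$g$-porous at $x$* if there are points $y\ne x$ arbitrarily close to $x$ with
$$A\cap U\big(y,g(d(x,y))\big)=\emptyset .$$
For a family $\mathcal G$ of gauges, $A$ is *$\mathcal G$-porous at $x$* if it is $g$-porous at $x$ for some $g\in\mathcal G$. The family of gauges $t\mapsto ct$ $(0<c<1)$ gives ordinary *porosity*, and asking for all $c<1$ gives *strong porosity*. On the line, *symmetric* and *strong symmetric* porosity require in addition that the reflection of the hole about $x$ misses $A$.

A set has one of these properties if it has it at each of its points. The prefix $\sigma$ denotes countable unions. If $g(t)/t\to0$ as $t\to0$, then every porous set is $g$-porous. As in [Br], the ideals of $\sigma$-strongly porous, $\sigma$-porous, $\sigma$-strongly symmetrically porous and $\sigma$-symmetrically porous sets of reals are denoted by $\mathcal P,\mathcal P^+,\mathcal S,\mathcal S^+$.

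Call $A$ *thin* if for all $x\in A$ and $0<\epsilon<1/2$ there is $y\in X$, with $0<r:=d(x,y)<\epsilon$, such that no $v\in A$ satisfies $\epsilon r\le d(x,v)\le r/\epsilon$. Thin sets are strongly porous, and thin sets of reals are strongly symmetrically porous. In $\mathbb R^N$, thinness is preserved by invertible affine maps.

Answering a question of Repický (see [Re] for the background), Brendle [Br] proved that the four ideals above have additivity $\omega_1$ and cofinality $2^\omega$. He built $2^\omega$ compact members of $\mathcal S$, only countably many of which can lie in one $\sigma$-porous set. Guzmán, Hrušák and Martínez-Celis [GHM] obtained the same two values for the smaller ideal given by lower porosity on the Cantor space. We know of no stronger results on the additivity of porosity ideals.

We improve Brendle's theorem in two directions.

In section 2 we show that his family can be replaced by *all the affine copies of one compact thin set*. This holds in every $\mathbb R^N$, and with $g$-porosity, for any prescribed gauge $g$, in place of porosity. Consequently only countable sets $Y$ satisfy $A+Y\in\mathcal P^+$ for all $A\in\mathcal P^+$. Under Martin's axiom, by contrast, every set of size $<2^\omega$ has the corresponding property for null sets and for meager sets.

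In section 3 we prove that a family like Brendle's exists *inside every non-$\sigma$-porous Suslin set*, in every complete metric space without isolated points. Section 4 contains a remark and a question.

The closest analogues of section 2 that we know concern other ideals. Kwela [Kw] found a microscopic set whose sum with a suitable set of size $\omega_1$ is not microscopic. Zindulka, Nowakowski and Villanueva-Segovia [ZNV] found dominated sets whose product with any uncountable set is not dominated.

Several ingredients of our proofs come from earlier work. The use of finite sets of indices, increasing margins and an exceptional countable set is Brendle's, as is the use of almost disjoint sets in section 3. Lemma 1 is an abstract form of his argument, which is related to Foran's lemma ([Fo]; see [Za]). Section 3 also uses a theorem of Zelený and Pelant [ZP] and separable reduction in the manner of Cúth and Rmoutil [CR].

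## 2. Proof of the main result

Fix $N\ge1$ and gauges $g,h$, and let $Q$ be the closed unit ball of $\mathbb R^N$. The idea is to give distant parts of $Q$ their holes at very different scales, so that different copies of the resulting set fill each other's holes.

We call the integers $k\ge2$ *levels*. We divide them recursively into consecutive finite intervals, called *rounds*, and define numbers $\rho_k>\eta_k>\delta_k>\rho_{k+1}>0$ and finite sets $D_k$. Start with $\rho_2=1/2$.

Suppose a new round $J$ begins at level $a$, so that $\rho_a$ is known. Put $\sigma_J=2a\rho_a$. Choose $b>a$ and points $c_k\in Q$ $(a\le k<b)$ such that each point of $Q$ is within $\sigma_J$ of one of them, and let $J=[a,b)$. For $k\in J$, in increasing order, choose:

- **(a)** a finite set $D_k\subseteq\overline U(c_k,2\sigma_J)$ such that every point of this ball is within $\rho_k/2k$ of $D_k$;
- **(b)** $\eta_k<\rho_k$ such that distinct points of $D_k$ are more than $2\eta_k$ apart, and no ball of radius $\rho_k/2$ is covered by $k|D_k|$ balls of radius $2k^2\eta_k$ together with $k^2$ slabs of width $\eta_k$;
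- **(c)** $\delta_k<\eta_k/k$ with $|D_k|\,h(2\delta_k)<2^{-k}$;
- **(d)** $\rho_{k+1}$ with $30k^2\rho_{k+1}\le\delta_k$ and $2\rho_{k+1}<g(\delta_k/4k^2)$.

Comparing volumes shows that (b) holds for all small $\eta_k$. By (d) we have $30(k+1)\rho_{k+1}\le\rho_k$. In particular $\operatorname{diam}D_k\to0$.

Group the rounds into consecutive *blocks* $I_2,I_3,\dots$, where $I_n$ is the union of $3n^2$ rounds, and let $a_n=\min I_n$. Thus $a_n\ge n$. For $1\le m\le n$, let $I_n^m$ be $I_n$ with its last $m^2$ rounds removed.

Let $\Gamma$ be a finite set of invertible affine maps of $\mathbb R^N$. We say that a point $x$

- is *$m$-caught by $\psi$ at $k$* if $\operatorname{dist}(\psi x,D_k)\le\delta_k/m$;
- is *$m$-safe for $\Gamma$ at $k$* if, for each $\psi\in\Gamma$, either $x$ is $m$-caught by $\psi$ at $k$, or $\operatorname{dist}(\psi x,D_k)\ge m\eta_k$;
- *passes $I_n$ for $(\Gamma,m)$* if it is $m$-safe for $\Gamma$ at every level of $I_n$ and, for each $\psi\in\Gamma$, is $m$-caught by $\psi$ at some level of $I_n^m$.

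Passing is a closed condition on $x$, and it is preserved when $\Gamma$ or $m$ is decreased. Define
$$B:=\{u\in Q:\ u\text{ passes every block for }(\{\mathrm{id}\},1)\}.$$

**Theorem 1.** *The set $B$ is compact and thin, and its Hausdorff measure $\mathcal H^h(B)$ is zero. If $C\subseteq\mathbb R^N$ is $\sigma$-$g$-porous, then $\varphi(B)\subseteq C$ for only countably many invertible affine maps $\varphi$.*

**Corollary 1.** *Let $\mathcal I$ be a $\sigma$-ideal on $\mathbb R^N$ which contains all compact thin sets and consists of $\sigma$-$g$-porous sets. For $N=1$ and $g(t)=t^2$ this includes $\mathcal P,\mathcal P^+,\mathcal S,\mathcal S^+$. Then:*

1. *$B\in\mathcal I$, but $B+Y\notin\mathcal I$ for every uncountable $Y\subseteq\mathbb R^N$. In particular $add(\mathcal I)=\omega_1$.*
2. *If $\mathcal F\subseteq\mathcal I$ and each member of $\mathcal I$ lies in a translate of a member of $\mathcal F$, then $|\mathcal F|\ge2^\omega$. In particular $cof(\mathcal I)\ge2^\omega$.*

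*Proof of Corollary 1 from Theorem 1.* For (1), apply the theorem to translations. For (2), note that all the sets $\lambda B$ $(\lambda>0)$ belong to $\mathcal I$. For a given $C\in\mathcal I$, only countably many $\lambda$ are such that $\lambda B$ lies in a translate of $C$. $\square$

*Proof of Theorem 1.* Clearly $B$ is compact. For each $n$ it is covered by the balls $\overline U(z,\delta_k)$ with $k\in I_n$ and $z\in D_k$. So $\mathcal H^h(B)=0$ by (c).

Let $u\in B$. For infinitely many $k$ there is $z\in D_k$ with $|u-z|\le\delta_k$. If $2\delta_k<|v-u|<\eta_k-\delta_k$, then (b) gives $\operatorname{dist}(v,D_k)=|v-z|\in(\delta_k,\eta_k)$, so $v\notin B$. Since $\eta_k\to0$ and $\eta_k/\delta_k\to\infty$, the set $B$ is thin.

For the main assertion we use a general criterion, which will serve again in section 3. Let $X$ be a complete metric space and $\mathcal G$ a family of gauges. Suppose we have a set of *conditions* $p$, each equipped with a nonempty closed set $F_p\subseteq X$ and a finite set $\Gamma_p$. Write $q\le p$ if $F_q\subseteq F_p$ and $\Gamma_q\supseteq\Gamma_p$. Write $q\le_0p$ if moreover $\Gamma_q=\Gamma_p$.

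Call $p$ and $p'$ *complementary* if there is $p''\le p,p'$ with $\Gamma_{p''}=\Gamma_p\cup\Gamma_{p'}$ and the following property.

$(*)$ For every $x\in F_{p''}$ and $\gamma\in\mathcal G$, and all $y\neq x$ sufficiently close to $x$, the ball $U(y,\gamma(d(x,y)))$ contains $F_q$ for some $q$ with $q\le_0p$ or $q\le_0p'$.

**Lemma 1.** *Assume that*

- **(I)** *for every $p$ there are $q\le_0p$ with $F_q$ of arbitrarily small diameter;*
- **(II)** *the conditions can be covered by countably many classes so that any $p,p'$ in the same class with $\Gamma_p\cap\Gamma_{p'}=\emptyset$ are complementary.*

*Then for every $\sigma$-$\mathcal G$-porous $C\subseteq X$ there is a countable set $\Omega$ such that $F_p\not\subseteq C$ whenever $\Gamma_p\cap\Omega=\emptyset$.*

*Proof.* Write $C=\bigcup_{i\in\omega}C_i$ with each $C_i$ $\mathcal G$-porous. Say that $p$ *avoids* $\Omega$ if $\Gamma_p\cap\Omega=\emptyset$. We claim that some countable $\Omega$ has this property: for every $i$ and every $p$ avoiding $\Omega$, there is $q\le p$ avoiding $\Omega$ with $F_q\cap C_i=\emptyset$.

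If not, choose recursively, for $\xi<\omega_1$, a counterexample $(i_\xi,p_\xi)$ for the set $\Omega_\xi=\bigcup_{\nu<\xi}\Gamma_{p_\nu}$. There are $\xi<\zeta$ such that $i_\xi=i_\zeta=:i$ and $p_\xi,p_\zeta$ are in the same class. Their finite sets are disjoint, so they are complementary. Let $p''$ witness this.

By the choice of these two conditions, $C_i$ meets $F_q$ whenever $q\le_0p_\xi$ or $q\le_0p_\zeta$. By $(*)$, the set $C_i$ is $\mathcal G$-porous at no point of $F_{p''}$. Hence $F_{p''}\cap C_i=\emptyset$. But $p''\le p_\xi$ and $p''$ avoids $\Omega_\xi$, a contradiction. This proves the claim.

Now let $p$ avoid $\Omega$. By the claim and (I) there are $p\ge q_0\ge q_1\ge\cdots$, all avoiding $\Omega$, with $F_{q_i}\cap C_i=\emptyset$ and $\operatorname{diam}F_{q_i}\to0$. The point in $\bigcap_iF_{q_i}$ belongs to $F_p\setminus C$. $\square$

We return to $\mathbb R^N$. A *$k$-ball* is a closed ball of radius $\rho_k$ whose centre has rational coordinates. A set $\Gamma$ of invertible affine maps is *$m$-bounded* if $1\le|\Gamma|\le m$ and both $\psi$ and $\psi^{-1}$ are $m$-Lipschitz for all $\psi\in\Gamma$.

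**Lemma 2.** *Let $\Gamma$ be $m$-bounded, let $k\ge m$ be a level, and let $G_k$ be a $k$-ball with $\psi(G_k)\subseteq Q$ for all $\psi\in\Gamma$. Then there are $i$-balls $G_i$ $(i>k)$, with $G_{i+1}\subseteq\operatorname{int}G_i$ for all $i\ge k$, such that:*

1. *the members of $\Gamma$ take pairwise distinct values at each point of $G_{k+1}$;*
2. *for $i\ge k$, all points of $G_{i+1}$ are $m$-safe for $\Gamma$ at $i$;*
3. *with fewer than $m^2$ exceptions, every round $J$ with $\min J>k$ is successful, meaning that for each $\psi\in\Gamma$ there is $i\in J$ at which all points of $G_{i+1}$ are $m$-caught by $\psi$;*
4. *if $n\ge m$ and $a_n\ge k$, then all points of $G_{a_{n+1}}$ pass $I_n$ for $(\Gamma,m)$.*

*Proof.* Let $x_i$ denote the centre of $G_i$. At each step we choose a point $x\in\overline U(x_i,\rho_i/2)$ and take for $G_{i+1}$ any $(i+1)$-ball containing $x$. All its points are within $2\rho_{i+1}$ of $x$, so $G_{i+1}\subseteq\operatorname{int}G_i$.

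We first describe a *neutral step*, which is available at every level $i\ge k$. The points $x$ with $\operatorname{dist}(\psi x,D_i)<2m\eta_i$ for some $\psi\in\Gamma$ are covered by $i|D_i|$ balls of radius $2i^2\eta_i$.

Next let $f=\psi-\psi'$, where $\psi,\psi'\in\Gamma$ are distinct, and let $L$ be the linear part of $f$. The set
$$\{x:\ |f(x)|<4\|L\|\rho_{i+1}\}$$
is empty if $L=0$. Otherwise it lies in a slab of width $8\rho_{i+1}\le\eta_i$. To see this, consider $\langle e,f(x)\rangle$ for a unit vector $e$ with $|L^Te|=\|L\|$.

By (b) we can choose $x$ outside all these sets. Then every $w\in G_{i+1}$ satisfies $\operatorname{dist}(\psi w,D_i)\ge m\eta_i$ for all $\psi\in\Gamma$, so (2) holds at $i$. Moreover, for each pair $\psi\ne\psi'$ the number $\theta=|f(x)|/2$ is positive, and
$$\theta\le|\psi w-\psi'w|\le3\theta\qquad(w\in G_{i+1}).$$

Make a neutral step at level $k$. This gives (1) and fixes a number $\theta$ for each pair. Given a round $J=[a,b)$ with $a>k$, call a pair *close* if $3\theta\le\rho_b$ and *far* if $\theta\ge5\sigma_J$. Call $J$ *good* if every pair is close or far.

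If a pair is not close for $J$, then it is far for every round $J'$ beginning at a level $a'>b$, because
$$5\sigma_{J'}=10a'\rho_{a'}\le\rho_{a'-1}/3\le\rho_b/3<\theta .$$
So each pair prevents at most two rounds from being good. Hence at most $m(m-1)<m^2$ of the rounds beginning above $k$ are not good. At all levels outside the good rounds we make neutral steps.

Let $J=[a,b)$ be good. For $\psi\in\Gamma$, the set $\psi(G_a)\subseteq Q$ has diameter at most $2m\rho_a\le\sigma_J$. So we can choose $i(\psi)\in J$ with
$$\psi(G_a)\subseteq\overline U(c_{i(\psi)},2\sigma_J).$$
At the levels of $J$ not of the form $i(\psi)$, make neutral steps. At any other level $i\in J$, fix one $\psi$ with $i(\psi)=i$. By (a) there is $z\in D_i$ within $\rho_i/2i$ of $\psi x_i$. Take $x=\psi^{-1}z$, which lies in $\overline U(x_i,\rho_i/2)$.

Let $w\in G_{i+1}$ and $\psi'\in\Gamma$. There are two cases.

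*Case 1. $\psi'=\psi$, or the pair $\psi,\psi'$ is close.* Then
$$|\psi'w-z|\le2m\rho_{i+1}+\rho_b\le3m\rho_{i+1}\le\delta_i/m,$$
so $w$ is $m$-caught by $\psi'$ at $i$.

*Case 2. The pair is far.* Both $\psi w$ and $D_i$ lie in $\overline U(c_i,2\sigma_J)$, so $\operatorname{dist}(\psi'w,D_i)\ge\sigma_J\ge m\eta_i$.

Thus (2) holds at $i$. If $i(\psi')=i$, then $|\psi'w-\psi w|\le4\sigma_J$, so Case 1 applies. Hence $J$ is successful, and (3) follows.

In the situation of (4), the set $I_n^m$ consists of at least $2m^2$ rounds, and all but possibly the first begin above $k$. One of them is therefore successful. Together with (2), this gives (4). $\square$

We shall apply Lemma 1 with $\mathcal G=\{g\}$. A condition is a quadruple $p=(G,n,m,\Gamma)$ such that $n\ge2m$, $G$ is an $a_n$-ball, $\Gamma$ is $m$-bounded, and $\psi(G)\subseteq Q$ for all $\psi\in\Gamma$. Put $\Gamma_p=\Gamma$ and
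$$F_p=\{x\in G:\ x\text{ passes }I_l\text{ for }(\Gamma,m)\text{ for all }l\ge n\}.$$
Apply Lemma 2 with $G_{a_n}=G$. The point in $\bigcap_iG_i$ belongs to $F_p$, so $F_p$ is nonempty. Also $(G_{a_l},l,m,\Gamma)\le_0p$ for every $l\ge n$, which gives (I). There are only countably many triples $(G,n,m)$, so (II) is a consequence of the following.

**Main Observation.** *If $p=(G,n,m,\Gamma)$ and $p'=(G,n,m,\Gamma')$ are conditions with $\Gamma\cap\Gamma'=\emptyset$, then they are complementary.*

*Proof.* The set $\Delta=\Gamma\cup\Gamma'$ is $2m$-bounded, and $a_n\ge n\ge2m$. Apply Lemma 2 to $\Delta$, $2m$ and $G_{a_n}=G$, and let
$$p''=(G_{a_{2n}},2n,2m,\Delta).$$
Every $x\in F_{p''}$ lies in the interior of $G$ and passes all blocks $I_l$ with $l\ge n$ for $(\Delta,2m)$. In particular $p''\le p,p'$.

To check $(*)$, fix $x\in F_{p''}$. By Lemma 2(1) there is $\kappa>0$ such that the points $\psi x$ $(\psi\in\Delta)$ are at least $3\kappa$ apart. Given $y\ne x$, put $t=|x-y|$, and let $k$ be the least level with
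$$\delta_k/4m^2<t .$$
As $t\to0$ we have $k\to\infty$. So for small $t$,
$$k\ge a_n,\qquad\overline U(x,2t)\subseteq G,\qquad\operatorname{diam}D_k<\kappa,\qquad m\eta_k+2mt\le\kappa .$$
At most one $\psi\in\Delta$ has $\operatorname{dist}(\psi x,D_k)<\kappa$. As $\Gamma$ and $\Gamma'$ are disjoint, we may assume by symmetry that no member of $\Gamma$ does.

Let $G^*$ be a $(k+1)$-ball containing $y$. Since $k\ge m$, (d) gives $2\rho_{k+1}<\min\{t,g(t)\}$. Hence
$$G^*\subseteq\overline U(x,2t)\cap U(y,g(t)).$$
For $w\in G^*$ and $\psi\in\Gamma$ we have $|\psi w-\psi x|\le2mt$. This has two consequences.

First, $\operatorname{dist}(\psi w,D_k)\ge\kappa-2mt\ge m\eta_k$. So $w$ is $m$-safe for $\Gamma$ at $k$.

Second, if $a_n\le i<k$, then $2mt\le\delta_i/2m$ by the minimality of $k$. Since $x$ is $2m$-safe at $i$, the point $w$ is $m$-safe for $\Gamma$ at $i$. Moreover $w$ is $m$-caught by $\psi$ at $i$ whenever $x$ is $2m$-caught by $\psi$ at $i$.

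Let $l$ be such that $k\in I_l$. Apply Lemma 2 to $\Gamma$, $m$ and $G^*_{k+1}=G^*$, obtaining balls $G_i^*$, and let
$$q=(G^*_{a_{l+1}},l+1,m,\Gamma).$$
Then $F_q\subseteq U(y,g(t))$, and it remains to show that $F_q\subseteq F_p$.

Let $w\in F_q$. By the above and Lemma 2(2), $w$ lies in $G$, passes $I_n,\dots,I_{l-1}$ for $(\Gamma,m)$, and is $m$-safe for $\Gamma$ throughout $I_l$. It passes the later blocks by the definition of $F_q$. We must see that each $\psi\in\Gamma$ $m$-catches $w$ at a level of $I_l^m$.

If $k\notin I_l^{2m}$, then all levels of $I_l^{2m}$ are below $k$. At one of them $x$ is $2m$-caught by $\psi$, so $w$ is $m$-caught there.

If $k\in I_l^{2m}$, then $I_l^m$ has at least $3m^2$ rounds after the one containing $k$. All but possibly the first of these begin above $k+1$. By Lemma 2(3), one of them is successful.

Thus $q\le_0p$, as required. $\square$

*Conclusion.* Apply Lemma 2 with $\Gamma=\{\mathrm{id}\}$, $m=k=2$ and $G_2=\overline U(0,1/2)$. This gives a point $u$ with $|u|\le1/2$ which passes every block for $(\{\mathrm{id}\},2)$.

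Let $\varphi$ be an invertible affine map. Choose $m$ so that $\{\varphi^{-1}\}$ is $m$-bounded, choose $n>2m$, and let $G$ be an $a_n$-ball containing $\varphi u$. For $w\in G$, (d) gives
$$|\varphi^{-1}w-u|\le2m\rho_{a_n}\le\delta_{a_n-1}/2 .$$
So $\varphi^{-1}w$ lies in $Q$ and passes the blocks before $I_n$ for $(\{\mathrm{id}\},1)$. It follows that $p=(G,n,m,\{\varphi^{-1}\})$ is a condition with $F_p\subseteq\varphi(B)$.

If $C$ is $\sigma$-$g$-porous and $\Omega$ is the countable set given by Lemma 1, we conclude that $\varphi(B)\not\subseteq C$ unless $\varphi^{-1}\in\Omega$. This proves Theorem 1. $\square$

## 3. Porosity in complete metric spaces

Let $X$ be a complete metric space without isolated points. A subset of $X$ is *Suslin* if it is obtained from closed sets by the Suslin operation. This includes all Borel sets and, for separable $X$, all analytic sets.

**Theorem 2.** *Let $E\subseteq X$ be a Suslin set which is not $\sigma$-porous, for example $E=X$. There are closed thin sets $B_\alpha\subseteq E$ $(\alpha<2^\omega)$ such that every $\sigma$-porous set contains $B_\alpha$ for only countably many $\alpha$.*

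**Corollary 2.** *Let $\mathcal I$ be a $\sigma$-ideal on $E$ which consists of $\sigma$-porous sets and contains all closed thin subsets of $X$ lying in $E$. Then $add(\mathcal I)=\omega_1$ and $cof(\mathcal I)\ge2^\omega$. If $X$ is separable and $\mathcal I$ is the ideal of all $\sigma$-porous subsets of $E$, then $cof(\mathcal I)=2^\omega$.*

*Proof of Corollary 2 from Theorem 2.* The union of $\omega_1$ of the sets $B_\alpha$ is not in $\mathcal I$. Fewer than $2^\omega$ members of $\mathcal I$ cannot suffice to contain each $B_\alpha$ in one of them. For the last assertion, a porous set $A$ is contained in the set of those $x\in\overline A$ at which $\overline A$ is porous. That set is porous and $G_{\delta\sigma}$. $\square$

*Proof of Theorem 2.* We use [ZP, Theorem 3.1]: *in a complete metric space, every Suslin set which is not $\sigma$-porous contains a closed set which is not $\sigma$-porous.*

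Call a nonempty closed set $H$ *full* if $H\cap O$ is not $\sigma$-porous for any open set $O$ meeting $H$. Every closed non-$\sigma$-porous set has a full subset, obtained by removing all open sets which meet it in a $\sigma$-porous set. Indeed, the part removed is $\sigma$-porous, since open covers have $\sigma$-discrete refinements and the union of a discrete family of porous sets is porous.

Thus $E$ contains a full set $H_*$. Furthermore:

$(\dagger)$ If $H$ is full and $O$ is an open set meeting $H$, there is a full $H'\subseteq H\cap O$ such that $H$ is porous at no point of $H'$.

This is because the points of $H$ at which $H$ is porous form a porous Borel set. Remove them from $H\cap O$ and apply the quoted theorem.

For $k\ge1$ we construct increasing locally finite families $\mathcal H_k$ of full sets, increasing closed discrete sets $D_k$, and positive radii $\delta_k(z)$ for $z\in D_k$. Start with $\mathcal H_1=\{H_*\}$ and $D_1=\{z_*\}$, where $z_*\in H_*$.

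Suppose $\mathcal H_k$ and $D_k$ are given. For $z\in D_k$ let $e_k(z)=\min\{1,\operatorname{dist}(z,D_k\setminus\{z\})\}$. Choose a point $z^k\ne z$ and a radius $\delta_k(z)$ with
$$d(z,z^k)\le4^{-k}e_k(z),\qquad\delta_k(z)\le4^{-k}d(z,z^k),$$
and with $\delta_k(z)\le\delta_{k-1}(z)$ if $z\in D_{k-1}$.

The balls $\overline U(z,\delta_k(z))$ form a locally finite family. For if points $u_j$ from distinct balls with centres $z_j$ converged, the inequality $d(z_j,z_l)\le2d(u_j,u_l)$ would make the $z_j$ converge, which is impossible. So the sets
$$V_k^m=\bigcup_{z\in D_k}\overline U(z,\delta_k(z)/m)\qquad(m\ge1)$$
are closed.

For $H\in\mathcal H_k$ and $z\in D_k\cap H$, use $(\dagger)$ to choose a full set
$$H^{z,k}\subseteq H\cap U(z,\delta_k(z)/2k)$$
at no point of which $H$ is porous. Adding these sets to $\mathcal H_k$ gives a locally finite family $\mathcal H_{k+1}$.

The function
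$$\rho_k(v)=\frac1k\inf_{z\in D_k}\big(\delta_k(z)+d(v,z)\big)$$
is continuous and positive. By paracompactness, each $H\in\mathcal H_{k+1}$ has a closed discrete subset meeting $U(v,\rho_k(v))$ for every $v\in H$. Let $D_{k+1}$ be the union of $D_k$ and one such subset for each $H$. It is closed and discrete because $\mathcal H_{k+1}$ is locally finite.

Fix almost disjoint infinite sets $A_\alpha\subseteq\omega$ $(\alpha<2^\omega)$, and write $A_\Gamma=\bigcup_{\alpha\in\Gamma}A_\alpha$. A *stem* is a quadruple $s=(z,k,H,m)$ with $H\in\mathcal H_k$, $z\in D_k\cap H$ and $1\le m\le k$. A condition is a pair $p=(s,\Gamma)$, where $\Gamma=\Gamma_p$ is a nonempty finite set of indices. Put
$$F_p=H\cap\overline U(z,\delta_k(z)/m)\cap\bigcap\{V_i^m:\ i\in A_\Gamma,\ i>k\}.$$
This closed set contains $z$. Since the radii at $z$ do not increase,

$(\ddagger)$ $F_p\subseteq V_i^m$ whenever $i\le k$ and $z\in D_i$.

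Hence increasing $k$ in the stem gives conditions $q\le_0p$ with $F_q$ arbitrarily small. So (I) holds.

Let $B_\alpha=F_p$ for $p=((z_*,1,H_*,1),\{\alpha\})$. To see that $B_\alpha$ is thin, take $x\in B_\alpha$ and $i\in A_\alpha$ with $i>1$. Choose $z\in D_i$ with $d(x,z)\le\delta_i(z)$. Then $r=d(x,z^i)$ lies between $\frac12d(z,z^i)$ and $2d(z,z^i)\le2\cdot4^{-i}$. A point of $V_i^1$ is either at distance at most $2\delta_i(z)\le4^{1-i}r$ from $x$, or at distance at least $e_i(z)/2\ge4^{i-1}r$ from $x$. As $B_\alpha\subseteq V_i^1$ and $i$ can be arbitrarily large, $B_\alpha$ is thin.

Let $\mathcal G$ consist of the gauges $t\mapsto ct$ with $0<c<1$.

**Observation.** *Conditions $p=(s,\Gamma)$ and $p'=(s,\Gamma')$ with $\Gamma\cap\Gamma'=\emptyset$ are complementary.*

*Proof.* Let $s=(z,k,H,m)$, $\Delta=\Gamma\cup\Gamma'$ and $H'=H^{z,k}$. Choose $z'\in D_{k+1}\cap H'$ and put
$$p''=((z',2k,H',2m),\Delta).$$
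By $(\ddagger)$, the set $F_{p''}$ lies in $V_i^{2m}$ for all $i\in A_\Delta$ with $i>k$. It also lies in $H'\subseteq H\cap U(z,\delta_k(z)/2m)$. Thus $p''\le p,p'$.

Fix $x\in F_{p''}$ and $0<c<1$. For $i\in A_\Delta$ with $i>k$, choose $z_i\in D_i$ with $d(x,z_i)\le\epsilon_i/2m$, where $\epsilon_i=\delta_i(z_i)$. Given $y\ne x$, put $t=d(x,y)$, and let $j$ be the least such $i$ with $\epsilon_i<4mt$. Then $j\to\infty$ as $t\to0$.

In what follows $t$ is sufficiently small. Since $A_\Gamma\cap A_{\Gamma'}$ is finite, we may assume by symmetry that $j\notin A_\Gamma$. Since $H$ is not porous at $x$, there is $v\in H$ with $d(v,y)<ct/4$. Now
$$\rho_j(v)\le\frac{\epsilon_j+d(v,x)+d(x,z_j)}j\le\frac{(4m+4)t}j<\frac{ct}4 .$$
So there is $w\in D_{j+1}\cap H$ with $d(w,y)<ct/2$. Choose $l>j$ with $\delta_l(w)<ct/2$, and let $q=((w,l,H,m),\Gamma)$. Then
$$F_q\subseteq H\cap U(y,ct),\qquad U(y,ct)\subseteq U(x,2t)\subseteq U(z,\delta_k(z)/m).$$

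Let $i\in A_\Gamma$ with $i>k$, so that $i\neq j$. If $i<j$, then $2t\le\epsilon_i/2m$, whence $U(x,2t)\subseteq V_i^m$. If $j<i\le l$, then $F_q\subseteq V_i^m$ by $(\ddagger)$. If $i>l$, this inclusion holds by definition. Therefore $q\le_0p$, which proves $(*)$. $\square$

*Conclusion.* If $X$ is separable, there are only countably many stems. Then (II) holds, and Lemma 1 gives the theorem.

In general, let $C=\bigcup_iC_i$ with each $C_i$ porous. Take a countable elementary submodel $M$ of a large enough $H(\chi)$ which contains $(X,d)$, the construction above and $\langle C_i:i\in\omega\rangle$. Let $Z=\overline{X\cap M}$. For every $S\subseteq X$ with $S\in M$,
$$\operatorname{dist}(y,S\cap M)=\operatorname{dist}(y,S)\qquad(y\in Z).\tag{1}$$
This follows from elementarity for $y\in M$, and from continuity for the other points of $Z$.

Each $C_i\cap Z$ is porous in $Z$. Indeed, let $x\in C_i\cap Z$, and suppose that $U(y,ct)$ misses $C_i$, where $t=d(x,y)>0$. Choose a rational $\tau\in(ct/2,ct)$ and apply (1) to $S=\{v:\operatorname{dist}(v,C_i)>\tau\}$. We obtain $y'\in S\cap M$ with $0<d(x,y')<2t$. Then $\operatorname{dist}(y',C_i)>\frac c4d(x,y')$.

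Now keep only the conditions whose stems lie in $M$, and replace each $F_p$ by $F_p\cap Z$. This set still contains the point $z$ of the stem, and (I) remains true. In the proof of the Observation, $z'$ can be chosen in $M$ by elementarity. For $y\in Z$, the point $w$ can be chosen in $M$ by (1). As only countably many stems are left, (II) holds in the complete space $Z$.

By Lemma 1, $B_\alpha\cap Z\not\subseteq C$ for all but countably many $\alpha$. This proves Theorem 2. $\square$

## 4. Porosity, measure and category

In Theorem 1 the set $B$ must depend on $g$, and $\sigma$-$g$-porous sets cannot be replaced by null sets or by meager sets.

To see this, let $B$ be any nonempty compact null set. Let $T$ be the set of subsums of a series $\sum t_n$ of nonzero vectors. If $|t_n|$ decreases fast enough, then $T$ is perfect and $K=B+T$ is a compact null set. So $K$ is nowhere dense, and it contains $2^\omega$ translates of $B$. It is also $g$-porous for the gauge
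$$g(t)=\min_{x\in K}\ \max_{|y-x|\le t}\operatorname{dist}(y,K).$$

Our sets have holes only along a sparse sequence of scales, whereas the lower porous sets of [GHM] have holes at all small scales. This suggests a question whose positive answer would join the two lines of work. Is there, in $ZFC$, a family of $2^\omega$ lower porous sets of reals such that every $\sigma$-porous set contains only countably many of them?
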